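# Short proofs of the Kojman–Rinot–Steprāns theorems on nonmeager sets and strong colorings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kojman, Rinot and Steprāns proved that a nonmeager set of size ℵ₁ exists if and only if ω₁ carries a very strong coloring introduced by Todorčević. They also proved that a strongly Luzin set and a coherent Souslin tree can coexist with a partition over which every countable coloring is special. We give short proofs of both theorems. For the first, we build the coloring directly from the nonmeager set. For the second, we replace the analysis of the whole forcing iteration by an invariant that is checked one step at a time.

## 1. The theorems and what is new

We write $c(\alpha,\beta)$ only for $\alpha<\beta$. For finite sets of ordinals, $a(i)$ is the $i$-th element of $a$, and $a<b$ means that every element of $a$ is below every element of $b$. Consider these statements.

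**(M)** There is a nonmeager set of reals of size $\aleph_1$.

**(T)** There is $c:[\omega_1]^2\to\omega_1$ with the following property. Let $1\le k,l<\omega$, let $\mathcal A\subseteq[\omega_1]^k$ be infinite and pairwise disjoint, and let $\mathcal B\subseteq[\omega_1]^l$ be uncountable and pairwise disjoint. Then there is $a\in\mathcal A$ such that, for every $f:k\times l\to\omega_1$, some $b\in\mathcal B$ with $a<b$ satisfies
$$c(a(i),b(j))=f(i,j)\qquad(i<k,\ j<l).$$

For a partition $p:[\omega_1]^2\to\omega$, the statement **(T$_p$)** is the same, except that $f$ is replaced by a matrix of functions $\tau_{ij}:\omega\to\omega_1$ and the equation becomes
$$c(a(i),b(j))=\tau_{ij}\big(p(a(i),b(j))\big).$$
The partition $p$ is *$\ell_\infty$-coherent* if $\{p(\alpha,\beta)-p(\alpha,\beta'):\alpha<\beta\}$ is finite whenever $\beta<\beta'$.

**Theorem 1** ([KRS3, Theorems A and A′]). *The following are equivalent: (M); (T); (T$_p$) holds for every $\ell_\infty$-coherent $p$.*

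An uncountable $X\subseteq\mathbb R$ is *strongly Luzin* if, for each $d\ge1$, no meager subset of $\mathbb R^d$ contains uncountably many pairwise disjoint $d$-tuples of distinct points of $X$. A coloring $c$ is *$p$-special* if $\omega_1$ can be partitioned into countably many sets, on the pairs of each of which $p(\alpha,\beta)$ determines $c(\alpha,\beta)$.

**Theorem 2** ([KRS3, Theorems B and 4.1]). *It is consistent that there are a strongly Luzin set, a coherent Souslin tree, and a partition $p:[\omega_1]^2\to\omega$ such that every $c:[\omega_1]^2\to\omega$ is $p$-special. In particular, $\aleph_1\to_p(\aleph_1)^2_{\aleph_0}$ holds in this model.*

### Previous work

Todorčević [To, Proposition 6.4] derived (T) from a strongly Luzin set. Sierpiński's onto mapping principle is a one-dimensional case of (T). Miller [Mi] showed that this principle implies (M), and Guzmán [Gu] proved the converse. The only earlier proofs of Theorems 1 and 2 that I know are those in [KRS3].

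### What is new

The contribution here is the proofs.

**Theorem 1.** In [KRS3], the implication from (M) to (T) starts from Guzmán's theorem and upgrades its witness three times. Section 2.1 replaces all four steps with one construction, and so also reproves Guzmán's theorem.

The counting with rapidly growing finite sets comes from [Mi, Proposition 4] and its adaptation in [KRS3]. Separability of products is also used in [KRS3]. The new point is to apply separability directly to the indices of the nonmeager family. This lets all members of a finite set read different columns of the same guess at the same time.

**Theorem 2.** The proof in [KRS3] builds $p$ from a dominating scale. It then restricts conditions of the whole iteration to elementary submodels, and controls these restrictions by a long simultaneous induction. We need none of this. We isolate a property $(*)$ that yields a strongly Luzin set, survives each single forcing step, and passes through limits for general reasons.

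The single-step poset and the use of fresh labels are from [KRS3]. Partitions with injective, almost disjoint fibers are from [KRS1], and generic partitions appear in [CKS]. The form of $(*)$ is suggested by the HFD and HFC spaces of Hajnal and Juhász.

### Background used

Besides the Δ-system lemma and basic forcing, we use the following standard facts.

* A product of at most $2^{\aleph_0}$ separable spaces is separable (Hewitt–Marczewski–Pondiczery; [En, 2.3.15]).
* $\omega_1\to(\omega_1,\omega+1)^2$ (the Erdős–Rado form of the Dushnik–Miller theorem; [EHMR, §11]).
* Finite-support iterations of Knaster posets are Knaster, and Knaster posets preserve Souslin trees.
* In a finite-support ccc iteration of length $\delta$, every function from an infinite cardinal $\lambda<\operatorname{cf}\delta$ into the ground model appears at an earlier stage.
* There is a coherent Souslin tree in $L$ (see [BR]).

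## 2. Proof of Theorem 1

### 2.1. (M) implies (T)

A *table* is a finite partial function $t$ from $\omega_1\times\omega$ to $\omega_1$. Its *rows* are the first coordinates of the points in its domain. The set $Z$ of tables has size $\aleph_1$.

Write $Z$ as an increasing union of countably infinite sets $Z_\delta$, $\delta<\omega_1$. By (M), each $Z_\delta^\omega$, being a copy of the Baire space, has a nonmeager subset of size $\aleph_1$. Enumerate the union of these subsets as $\{x_\xi:\xi<\omega_1\}$. Then:

> **(G)** Given $y:\omega\to Z$ and countably many infinite subsets of $\omega$, some $x_\xi$ agrees with $y$ infinitely often on each of these subsets.

Indeed, $y$ belongs to some $Z_\delta^\omega$, and the functions with the required agreement are comeager in that space.

Next fix a countable dense subset $U$ of the product of discrete spaces
$$\prod_{\beta<\omega_1}\big((\beta+1)\times\omega\big).$$
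List $U$ as $\langle u_n:n<\omega\rangle$, repeating each member infinitely often.

**The coloring.** We define $c$ in $\omega$ stages. At stage $n$, do the following for every $\beta<\omega_1$. Let $u_n(\beta)=(\xi,j)$ and $t=x_\xi(n)$. If $t$ has at most $n!$ rows, copy its $j$-th column: put
$$c(\alpha,\beta)=t(\alpha,j)$$
for each $\alpha<\beta$ such that $t(\alpha,j)$ is defined and $(\alpha,\beta)$ is still uncolored. Pairs that are never colored receive the color $0$.

**Verification.** Suppose that $\mathcal A\subseteq[\omega_1]^k$ and $\mathcal B\subseteq[\omega_1]^l$ form a counterexample. We may assume that $\mathcal A$ is countable. For each $a\in\mathcal A$, fix a matrix $f_a$ that is realized on $a\times b$ for no $b\in\mathcal B$ above $a$.

For $n\ge k$, choose $\mathcal A_n\subseteq\mathcal A$ of size $n!/k$. Stack the corresponding matrices into a table $y(n)$ with $n!$ rows:
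$$y(n)(a(i),j)=f_a(i,j)\qquad(a\in\mathcal A_n,\ i<k,\ j<l).$$
Let $y(n)$ be empty for $n<k$. Now choose, in order:

1. by (G), an index $\xi$ such that $x_\xi$ agrees with $y$ infinitely often on $\{n:u_n=u\}$, for every $u\in U$;
2. a set $b\in\mathcal B$ above $\xi$ and above $\bigcup\mathcal A$;
3. by density, a point $u\in U$ with $u(b(j))=(\xi,j)$ for all $j<l$;
4. an integer $n>2kl$ with $u_n=u$ and $x_\xi(n)=y(n)$.

The number of pairs $(\alpha,\beta)$ with $\beta\in b$ that were colored before stage $n$ is at most
$$l\sum_{m<n}m!\ \le\ 2l\,(n-1)!\ <\ n!/k.$$
The members of $\mathcal A_n$ are disjoint, so for some $a\in\mathcal A_n$ the rectangle $a\times b$ is entirely uncolored when stage $n$ begins. At that stage, $b(j)$ copies column $j$ of $y(n)$. Hence $c(a(i),b(j))=f_a(i,j)$ for all $i,j$, a contradiction. ∎

### 2.2. Passing to partitions

For constant $p$, the statement (T$_p$) is just (T). It remains to derive (T$_p$) from (T) for an arbitrary $\ell_\infty$-coherent $p$.

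Let $c$ witness (T). Through a bijection, regard its colors as the finite sequences of countable ordinals. Let $c'(\alpha,\beta)$ be the entry of $c(\alpha,\beta)$ at position $p(\alpha,\beta)$, or $0$ if there is no such entry.

Given $\mathcal A$ and $\mathcal B$, we may assume that $\mathcal A$ is countable. Fix $\varepsilon<\omega_1$ above $\bigcup\mathcal A$. By coherence, we can shrink $\mathcal B$ to an uncountable family above $\varepsilon$ for which a single $M<\omega$ satisfies
$$p(\alpha,\beta)<p(\alpha,\varepsilon)+M\qquad\Big(\alpha<\varepsilon,\ \beta\in\bigcup\mathcal B\Big).$$
Take $a\in\mathcal A$ as in (T). Given $(\tau_{ij})$, any $b\in\mathcal B$ realizing the matrix
$$f(i,j)=\tau_{ij}\restriction\big(p(a(i),\varepsilon)+M\big)$$
is as required for $c'$. ∎

### 2.3. (T) implies (M)

This direction is due to Miller. We include a version of his argument [Mi, Proposition 7] for completeness. The following observation will also be used in Section 3.

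> **(N)** Let $K\subseteq(2^\omega)^d=2^{\omega\times d}$ be nowhere dense, and let $m<\omega$. There are $m'>m$ and $s:[m,m')\times d\to2$ such that $s$ has no extension in $K$.

Indeed, the set obtained from $K$ by allowing all changes on $m\times d$ is a finite union of nowhere dense sets. Take a basic open set missing it, and forget the coordinates in $m\times d$.

Let $c$ witness (T). Given a countably infinite set $W$, fix a surjection $\pi:\omega_1\to W$ and put $y_\beta(n)=\pi(c(n,\beta))$ for $\omega\le\beta<\omega_1$. Every function from an infinite $I\subseteq\omega$ to $W$ agrees infinitely often with some $y_\beta$. Otherwise, for uncountably many $\beta$, all agreements lie below the same $m$. This contradicts (T) for the singletons from $I\setminus m$ and the singletons of these $\beta$.

Let $Y_0$ be this family of functions for $W=\omega$. Let $Y_1$ be the family obtained when $W$ is the set of finite partial functions from $\omega$ to $2$. For $v\in Y_0$, put $n_i=\sum_{j\le i}(v(j)+1)$. For $y\in Y_1$, choose $z_{v,y}\in2^\omega$ extending $y(i)\restriction[n_i,n_{i+1})$ for every $i$. There are at most $\aleph_1$ reals $z_{v,y}$, and we claim that they form a nonmeager set.

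Let $K_0\subseteq K_1\subseteq\cdots$ be nowhere dense. By (N), there are an increasing function $h$ with $h(n)>n$, and functions $s_n:[n,h(n))\to2$ with no extension in $K_n$. Choose $v\in Y_0$ with $v(i)=h^i(i)$ infinitely often, where $h^i$ is the $i$-th iterate of $h$.

The set $I=\{i:h(n_i)\le n_{i+1}\}$ is infinite. For if $I\subseteq i_0$, then every $i\ge n_{i_0}$ would satisfy
$$v(i)<n_i\le h^{i-i_0}(n_{i_0})\le h^i(i).$$
Choose $y\in Y_1$ with $y(i)=s_{n_i}$ for infinitely many $i\in I$. Then $z_{v,y}$ extends $s_n$ for infinitely many $n$, so it lies in no $K_n$. ∎

## 3. Proof of Theorem 2

### 3.1. The invariant

We work with two functions, $p:[\omega_1]^2\to\omega$ and $g:[\omega_1]^2\to2$. The first will be the partition, and the second will supply the strongly Luzin set.

A *tuple* is a nonempty finite injective sequence of countable ordinals. We identify it with its range when convenient. A family of tuples is *unbounded* if it has members lying entirely above any given countable ordinal.

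Say that $F\times b$ is *$N$-free* if $F<b$ and $p$ is one-to-one on $F\times b$, with all values at least $N$.

A *request* is a triple $(F,s,N)$, where $F\subseteq\omega_1$ is finite, $s$ is a finite partial function from $F\times\omega$ to $2$, and $N<\omega$. It *avoids* a set $E$ if $F\cap E=\emptyset$. A tuple $b$ *meets* the request if $F\times b$ is $N$-free and
$$g(\alpha,b(j))=s(\alpha,j)\quad\text{whenever }(\alpha,j)\in\operatorname{dom}s\text{ and }j<|b|.$$

The invariant is:

> **$(*)$** For every unbounded family $\mathcal B$ there is a finite $E\subseteq\omega_1$ such that every request avoiding $E$ is met by some $b\in\mathcal B$.

We then say that $E$ *works* for $\mathcal B$. The tuple $b$ can be found above any prescribed countable ordinal, since we may add a large ordinal to $F$. Tuples and requests are finite objects, and meeting is absolute.

**Lemma 3.** *If $(*)$ holds, there is a strongly Luzin set.*

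*Proof.* For $\omega\le\beta<\omega_1$, define $z_\beta\in2^\omega$ by $z_\beta(n)=g(n,\beta)$. Let $X$ be the set of these reals. For $K\subseteq(2^\omega)^d$, let $\mathcal B_K$ consist of the $d$-tuples $b$ of infinite ordinals with $(z_{b(j)})_{j<d}\in K$.

Suppose $K$ is nowhere dense. For every $m$, (N) gives a request $([m,m'),s,0)$ that no member of $\mathcal B_K$ meets. So no finite set works for $\mathcal B_K$, and $\mathcal B_K$ is not unbounded. Taking countable unions gives the same conclusion for meager $K$.

Thus, for meager $K$, there is $\gamma<\omega_1$ such that every $d$-tuple of distinct points of $X$ lying in $K$ has an entry in the countable set $\{z_\beta:\omega\le\beta<\gamma\}$. Any pairwise disjoint family of such $d$-tuples is therefore countable. The case $d=1$ of the preceding paragraph also shows that $X$ is nonmeager, hence uncountable.

Finally, transfer $X$ to $\mathbb R$ by a homeomorphism between a cocountable subset of $2^\omega$ and the irrationals. ∎

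### 3.2. Obtaining the invariant

Fix pairwise almost disjoint infinite sets $S_\beta\subseteq\omega$, $\beta<\omega_1$. Inside each $S_\beta$, fix pairwise disjoint infinite sets $S_{\alpha\beta}$, $\alpha<\beta$.

Let $\mathbb C$ consist of the finite partial functions that assign to pairs $\alpha<\beta$ values in $S_{\alpha\beta}\times2$. This is the Knaster poset for adding $\aleph_1$ Cohen reals. Let $(p,g)$ be its generic pair of functions. The following holds in $V^{\mathbb C}$ and in all further extensions.

> **(†)** For every tuple $b$ and every $N$, there is a finite $E$ such that $F\times b$ is $N$-free for all $F<b$ disjoint from $E$.

To see this, increase $N$ until the sets $S_\beta\setminus N$, $\beta\in b$, are pairwise disjoint. Let $E$ consist of those $\alpha<\min b$ with $p(\alpha,\beta)<N$ for some $\beta\in b$. Each $p(\cdot,\beta)$ is an injection into $S_\beta$, so $E$ is finite and is as required.

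**Lemma 4.** *$\mathbb C$ forces $(*)$.*

*Proof.* Let $q^*$ force that $\dot{\mathcal B}$ is unbounded. For each $\xi<\omega_1$, choose $q_\xi\le q^*$ and a tuple $b_\xi$ above $\xi$ with $q_\xi\Vdash b_\xi\in\dot{\mathcal B}$. Let $D_\xi$ consist of $b_\xi$ and the ordinals mentioned by $q_\xi$.

Thin out so that the $D_\xi$ form a Δ-system with root $R$, each $b_\xi$ misses $R$, and all $q_\xi$ have the same restriction $q$ to $[R]^2$. Then $q\le q^*$. We show that $q$ forces $R$ to work for $\dot{\mathcal B}$.

Let $r\le q$, and let $(F,s,N)$ avoid $R$. Choose $\xi$ with $D_\xi\setminus R$ above $F$ and above all ordinals mentioned by $r$. Then $r\cup q_\xi$ is a condition, and it is undefined on $F\times b_\xi$. Since every $S_{\alpha\beta}$ is infinite, we can extend it on this rectangle so that $b_\xi$ meets the request. ∎

### 3.3. Specializing one coloring

Work in any ccc extension of $V^{\mathbb C}$, and let $c:[\omega_1]^2\to\omega$. The poset $\mathbb Q(c)$ consists of the pairs $(f,w)$ of finite partial functions, $f$ from $\omega_1$ to $\omega$ and $w$ from $\omega\times\omega$ to $\omega$, such that
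$$\alpha<\beta\ \text{ and }\ f(\alpha)=f(\beta)=i\quad\Longrightarrow\quad w(i,p(\alpha,\beta))\text{ is defined and equals }c(\alpha,\beta).$$
Stronger conditions extend both coordinates. We call $f(\alpha)$ the *label* of $\alpha$. Any new ordinal can be added to $\operatorname{dom}f$ by giving it an unused label. Hence the generic labeling is total and witnesses that $c$ is $p$-special.

By the Δ-system lemma, any uncountable set of conditions has an uncountable subset in the following *normal form*:
$$q_\xi=(f\cup e_\xi,\,w),\qquad e_\xi:a_\xi\to k,\qquad \operatorname{dom}f<a_\xi<a_\eta\quad(\xi<\eta).$$
Here $f$, $w$ and $k<\omega$ are fixed, and the $a_\xi$ are nonempty. We need one compatibility criterion.

> **(C)** Let $r=(f',w')\le(f,w)$, with $\operatorname{dom}f'<a_\xi$ and $\operatorname{dom}w'\subseteq\omega\times N$. Put
> $$F_r=\{\alpha\in\operatorname{dom}f'\setminus\operatorname{dom}f:\ f'(\alpha)<k\}.$$
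> If $F_r\times a_\xi$ is $N$-free, then $r$ and $q_\xi$ are compatible.

Indeed, consider a pair with equal labels under $f'\cup e_\xi$. Either it is already handled by $r$ or by $q_\xi$, or it lies in $F_r\times a_\xi$. Each pair of the latter kind requires one new entry in $w'$. By freeness, these entries have distinct, unused arguments, so all of them can be added.

**Lemma 5.** *$\mathbb Q(c)$ is Knaster and preserves $(*)$.*

*Proof.* Take conditions in normal form, and suppose that no uncountable subfamily is pairwise compatible. By $\omega_1\to(\omega_1,\omega+1)^2$, some $q_\eta$ is incompatible with $q_\xi$ for infinitely many $\xi<\eta$. Choose $N$ with $\operatorname{dom}w\subseteq\omega\times N$. By (†), $a_\xi\times a_\eta$ is $N$-free for all but finitely many $\xi<\eta$. This contradicts (C), so $\mathbb Q(c)$ is Knaster.

Now assume $(*)$, and let $q^*$ force that $\dot{\mathcal B}$ is unbounded. For each $\xi<\omega_1$, choose a tuple $b_\xi$ above $\xi$ and a condition $q_\xi\le q^*$ that forces $b_\xi\in\dot{\mathcal B}$ and labels every entry of $b_\xi$. Pass to normal form, with $b_\xi\subseteq a_\xi$. Then $(f,w)\le q^*$.

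List each $a_\xi$ as a tuple beginning with $b_\xi$. By $(*)$, some finite $E$ works for the unbounded family of these tuples $a_\xi$. Extend $(f,w)$ to a condition $q$ by giving the points of $E\setminus\operatorname{dom}f$ distinct unused labels, all at least $k$. We show that $q$ forces $E$ to work for $\dot{\mathcal B}$.

Let $r=(f',w')\le q$, and let $(F,s,N)$ avoid $E$. Choose $N'\ge N$ with $\operatorname{dom}w'\subseteq\omega\times N'$. Our choice of labels ensures that $F_r\cap E=\emptyset$. So some $a_\xi$ above $\operatorname{dom}f'$ meets the request
$$(F\cup F_r,\ s,\ N').$$
Its initial segment $b_\xi$ meets $(F,s,N)$. By (C), $r$ and $q_\xi$ have a common extension, and that extension forces $b_\xi\in\dot{\mathcal B}$. ∎

### 3.4. Limits

**Lemma 6.** *Let $\langle\mathbb P_\eta:\eta\le\delta\rangle$ be a finite-support ccc iteration over $V^{\mathbb C}$, where $\delta$ is a limit ordinal. If every $\mathbb P_\eta$ with $\eta<\delta$ forces $(*)$, then so does $\mathbb P_\delta$.*

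*Proof.* Let $G$ be generic, and let $W_\eta$ be the model at stage $\eta$. Let $\mathcal B\in W_\delta$ be unbounded, with name $\dot{\mathcal B}$.

Suppose first that $\delta=\sup_n\delta_n$ with each $\delta_n<\delta$. Then $\mathcal B$ is the union of the families
$$\mathcal B_n=\{b:\exists q\in G\cap\mathbb P_{\delta_n}\ (q\Vdash_{\mathbb P_\delta}b\in\dot{\mathcal B})\}\in W_{\delta_n}.$$
Some $\mathcal B_n$ is unbounded, and a finite set that works for it also works for $\mathcal B$.

Suppose next that $\operatorname{cf}\delta>\omega$ and that no finite set works for $\mathcal B$. Recursively choose requests $\rho_n$, $n<\omega$, with pairwise disjoint first coordinates, none of which is met by a member of $\mathcal B$. This sequence belongs to some $W_\eta$ with $\eta<\delta$. So does the family $\mathcal B'$ of all tuples that meet no $\rho_n$.

The family $\mathcal B'$ is unbounded, because it contains $\mathcal B$. Every finite set is avoided by some $\rho_n$, so no finite set works for $\mathcal B'$. This contradicts $(*)$ in $W_\eta$. ∎

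### 3.5. The model

Start in $L$, fix a coherent Souslin tree, and force with $\mathbb C$. Then iterate posets $\mathbb Q(\dot c_\eta)$ with finite support for $\omega_2$ steps. The iterands are ccc and have size $\aleph_1$, and $2^{\aleph_1}=\aleph_2$. So the usual bookkeeping treats every coloring $c:[\omega_1]^2\to\omega$ of the final model. Being $p$-special is upward absolute, so all these colorings are $p$-special.

By Lemmas 4–6, $(*)$ holds in the final model. Lemma 3 then gives a strongly Luzin set. The whole forcing is Knaster, so the tree remains Souslin, and its coherence is absolute. This proves Theorem 2. ∎
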